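# Multi-scale heavy traffic under second moments: arbitrary initial states, all times, and priority networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the multi-scale functional limit theorem for generalized Jackson networks under finite second moments, for arbitrarily separated scales and arbitrary initial queue lengths. For tight initial data the convergence is uniform over all times. This gives the product-form steady-state limit, with convergence of means, under second moments; previously $J+1+\varepsilon$ moments were required for $J$ stations. We also prove functional and stationary limits for multiclass priority networks with a fluid collapse property, and for reflected Brownian motions with any $\mathcal P$-matrix.

## 1. Previous results and what is new

In multi-scale heavy traffic the spare capacities $\delta_j$ of the $J$ stations vanish at separated rates. Station $j$ is observed on space scale $1/\delta_j$ and time scale $1/\delta_j^2$. The best previous results known to us are the following.

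- Chen, Dai and Guang [4] proved functional limits for generalized Jackson networks (GJNs) on compact time intervals, also allowing blocks of comparable rates. They assume $2+\varepsilon$ moments, a condition limiting the separation of the scales, and one of two initial regimes. They leave open other initial conditions, steady-state convergence under low moments, and multiclass networks.
- Dai, Glynn and Xu [5] proved the stationary product-form limit for $\delta_j=b_jr^j$ under $J+1+\varepsilon$ moments, using the moment bounds of [10]. They ask for weaker moment and separation conditions.
- Dai and Huo [6] proved the stationary limit for static priority networks. They assume $J+1+\varepsilon$ moments, a $\mathcal P$-matrix condition, and uniform moment bounds on the high-priority queues.
- Guang, Chen, Dai and Glynn [11] proved the stationary limit for semimartingale reflecting Brownian motions (SRBMs) with a $\mathcal P$-matrix, assuming stability and a uniform moment condition. They verified these for $\mathcal M$-matrices, lower triangular matrices and dimension two, and left the general case open.

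For a single scale, the functional limit is due to Reiman [15] and the stationary limit to Gamarnik and Zeevi [9]. Budhiraja and Lee [2] showed that second moments suffice there; see also [14].

We prove the following.

1. **Theorem 1** identifies the functional limit of a GJN for all initial queue lengths. It needs only second moments and allows any separation of scales.
2. **Theorem 2** makes the limit uniform in time. It also gives the stationary limit, blockwise and with moments, under second moments.
3. **Theorem 3** is a tail bound that implies $\mathbb EZ_j\le C/\delta_j$, uniformly in the loads of the other stations.
4. **Theorems 4 and 5** give functional and stationary limits for priority networks and for all $\mathcal P$-matrix SRBMs. Theorem 5 settles the question of [11].

The Gaussian elimination (1), and the covariance computation in Section 5, are taken from [4]. The main new tool is the pathwise estimate (D) of Section 3.

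## 2. Model and results

Write $|x|$ for the maximum norm, $\|f\|_t=\sup_{s\le t}|f(s)|$, $\iota(t)=t$, and $f^{[s]}=f(s+\cdot)-f(s)$. A prime denotes transposition. Positive constants $c,C$ may change from line to line. They never depend on the network index $n$, on time, or on the initial state.

### 2.1 The Skorokhod problem

Càdlàg paths $(z,y)$ solve $\mathrm{SP}(R)$ with input $w$, where $w(0)=0$, if
$$z=z(0)+w+Ry\ge0,$$
$y$ is nondecreasing with $y(0)=0$, and $\int z_i\,dy_i=0$ for all $i$.

Call $R$ a *Jackson matrix* if $R=I-P'$ with $P$ substochastic of spectral radius below one. Then $R^{-1}\ge I$, and all principal submatrices are Jackson matrices. A *$\mathcal P$-matrix* is a matrix whose principal minors are all positive. Jackson matrices are $\mathcal P$-matrices. We use three known facts.

**(F1)** [17, Ch. 14] For a Jackson matrix there is a unique solution, $z=\Phi_R(z(0),w)$. Both $z$ and $y$ are Lipschitz in $(z(0),w)$ for $\|\cdot\|_t$, with a constant independent of $t$.

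**(F2)** [13] For a Jackson matrix, if $z(0)\le\tilde z(0)$ and $\tilde w-w$ is nondecreasing, then $z\le\tilde z$ and $y-\tilde y$ is nondecreasing.

**(F3)** [18, Thm 5.1] For a $\mathcal P$-matrix, the oscillations of $z$ and $y$ on any interval are at most $C$ times that of $w$.

The constant in (F3) can be taken uniform over $\tilde R$ near $R$, by treating $(\tilde R-R)y$ as part of the input.

We extend $\Phi_R$ to initial states with infinite coordinates. These coordinates stay infinite and have $y_i=0$, while the set $F$ of finite coordinates solves $\mathrm{SP}(R_{FF})$. By (F3), a coordinate starting above $C\|w\|_t$ stays positive on $[0,t]$, so raising it to $\infty$ changes nothing else. Hence (F2) remains true, and $(z,y)$ is continuous in $(z(0),w)$ when $[0,\infty]$ carries the metric $|e^{-a}-e^{-b}|$.

**Elimination.** Partition the indices into $L$ and $U$, with $R_{LL}$ invertible, and put
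$$Q=-R_{UL}R_{LL}^{-1},\qquad \Lambda x=x_U+Qx_L,\qquad G=R_{UU}+QR_{LU}.$$
Then $\Lambda Rx=Gx_U$. So $z=z(0)+v+R(y-d\iota)$ implies
$$z_U=z_U(0)+\big[\Lambda v-Q(z_L-z_L(0))\big]+G(y_U-d_U\iota).\tag{1}$$
If $R$ is a $\mathcal P$-matrix, so is its Schur complement $G$. If $R$ is Jackson, then $Q\ge0$ and $G$ is the Jackson matrix of the routing chain watched on $U$.

### 2.2 Networks

There are $J$ single-server stations and finitely many classes, each served at one station. Service is first-come-first-served within a class, with static preemptive-resume priorities between classes. Write $l\succeq i$ if $l$ is at the station of $i$ and has at least its priority. The lowest class at station $j$ is labelled $j$, and $A_0$ is the set of all other classes. **A GJN is the case $A_0=\emptyset$.**

Class $i$ has external arrival rate $\alpha_i\ge0$ and service rate $\mu_i$. Its interarrival and service times are i.i.d. positive mean-one variables divided by these rates. The mean-one variables have **finite variances** $c_{e,i}^2$ and $c_{s,i}^2$. Routing is i.i.d. with a substochastic matrix $P$ of spectral radius below one, and $\lambda=(I-P')^{-1}\alpha>0$. These sequences and the initial state are independent. Let $\Theta$ be the maximum of $1$ and one copy of each mean-one variable, so that $\mathbb E\Theta^2<\infty$.

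The Markov state consists of the queue lengths $Z(t)$ and the residual interarrival and service times. An empty class holds the service time of its next job. Let $\varrho(t)$ be the largest residual time. The network is *stationary* if this Markov process is stationary.

Let $B_i(t)$ be the time spent serving class $i$, and define
$$Y_i=\mu_i\Big(\iota-\sum_{l\succeq i}B_l\Big),\qquad \delta_i=\mu_i\Big(1-\sum_{l\succeq i}\frac{\lambda_l}{\mu_l}\Big),\qquad (\Pi x)_i=\mu_i\sum_{l\succeq i}\frac{x_l}{\mu_l}.$$
With $R=(I-P')\Pi^{-1}$ and $\mu B=(\mu_iB_i)_i$, flow balance gives
$$Z=Z(0)+V+(I-P')(\lambda\iota-\mu B)=Z(0)+V+R(Y-\delta\iota),\tag{2}$$
and $(Z,Y)$ solves $\mathrm{SP}(R)$. Here
$$V_j=(E_j-\alpha_j\iota)+\sum_i(P_{ij}-I_{ij})(D_i-\mu_iB_i)+\sum_i\big(\psi_{ij}(D_i)-P_{ij}D_i\big),$$
where $E$ counts external arrivals, $D$ counts service completions, and $\psi_{ij}(l)$ counts the routings to $j$ among the first $l$ completions of class $i$. For a GJN, $R=I-P'$ and $\delta=\mu-\lambda$.

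Consider a sequence of networks in which only the initial state and $\mu$ depend on $n$, and $\mu$ has a positive finite limit. We usually suppress $n$. Assume that $\{1,\dots,J\}$ is partitioned into blocks $A_1,\dots,A_K$, with positive scales satisfying
$$\gamma_1\to0,\qquad \gamma_{k+1}/\gamma_k\to0,\qquad \lim\delta_j/\gamma_k\in(0,\infty)\quad(j\in A_k).$$
Every sequence of positive vectors $(\delta_1,\dots,\delta_J)\to0$ has a subsequence of this form. Put
$$S_k=A_0\cup\dots\cup A_k,\quad U_k=A_k\cup\dots\cup A_K,\quad b^k=\lim\delta_{U_k}/\gamma_k,\quad \hat Z^k(t)=\gamma_kZ(t/\gamma_k^2).$$
Let $\Lambda_k,G_k$ result from eliminating $L=S_{k-1}$ in $\lim R$. Let $W^1,\dots,W^K$ be independent driftless Brownian motions with covariance
$$\Gamma_{jl}=\alpha_jc_{e,j}^2I_{jl}+\sum_i\lambda_i\big[P_{ij}(I_{jl}-P_{il})+c_{s,i}^2(I_{ij}-P_{ij})(I_{il}-P_{il})\big].$$
They are taken independent of all limiting initial data. Set $X^k=\Lambda_kW^k-G_kb^k\iota$.

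We use two conditions on the initial state.

**(I1)** $\gamma_1(|Z_{A_0}(0)|+\varrho(0))\to0$ in probability.

**(I2)** $\gamma_kZ_{A_k}(0)$ is tight for each $k\ge1$.

Condition (I1) is automatic in the model of [4], where all clocks start afresh.

### 2.3 Generalized Jackson networks

**Theorem 1 (all initial queue lengths).** *For GJNs satisfying (I1), suppose that $(\gamma_k\Lambda_kZ(0))_k\Rightarrow(\eta^k)_k$ in $\prod_k[0,\infty]^{U_k}$. Then, jointly in $k$,*
$$\hat Z^k_{U_k}\Rightarrow Z^{*k}:=\Phi_{G_k}(\eta^k,X^k),$$
*locally uniformly on $(0,\infty)$. If $\gamma_kZ_{S_{k-1}}(0)\to0$ in probability for all $k$, in particular under (I2), then the convergence holds on $[0,\infty)$.*

By compactness, the hypothesis on $Z(0)$ always holds along a subsequence. Theorem 1 therefore describes every possible limit. The limits at different scales are conditionally independent given $\eta$.

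The matching-rate regime of [4] is the case $\eta^k=(\xi_{A_k},\infty,\dots,\infty)$. The lowest-rate regime is the case $\eta^1=\xi$ and $\eta^k=0$ for $k>1$. Time $0$ must be excluded in general: in a tandem $1\to2$ with $\gamma_2Z(0)\to(a,b)$, the second scaled queue jumps at once from $b$ to $a+b$.

Lemma 7 below shows that the SRBM with reflection matrix $(G_k)_{A_kA_k}$ and input $X^k_{A_k}$ has a stationary version $\bar Z^k$, unique in law. If $A_k=\{k\}$ and $\gamma_k=\delta_k$, its marginal is exponential with mean
$$\frac{(\Lambda_k\Gamma\Lambda_k')_{kk}}{2(G_k)_{kk}},\tag{3}$$
read as a point mass when (3) is zero.

**Theorem 2 (all times).**

*(a) Assume the hypotheses of Theorem 1 and (I2). For deterministic $t_k^n\to t_k\in[0,\infty]$,*
$$\big(\hat Z^k_{A_k}(t_k^n+\cdot)\big)_k\Rightarrow\big(Z^{*k}_{A_k}(t_k+\cdot)\big)_k.$$
*An entry with $t_k=\infty$ means a copy of $\bar Z^k$ independent of all other entries. Moreover, the Prokhorov distance between the laws of $(\hat Z^k_{A_k}(t_k+\cdot))_k$ and $(Z^{*k}_{A_k}(t_k+\cdot))_k$ tends to zero uniformly in $t\in[0,\infty)^K$.*

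*(b) For stationary GJNs, $(\hat Z^k_{A_k})_k\Rightarrow(\bar Z^k)_k$ with independent entries, and the means of the marginals converge. If $\mathbb E\Theta^{p+1}<\infty$ for some $p\ge1$, all joint moments of $(\gamma_kZ_{A_k}(0))_k$ of total order at most $p$ converge.*

**Theorem 3 (uniform bound).** *For each $q\ge1$ there are $c,C$, depending only on $q,P,\alpha$ and the variances, such that every stationary GJN with $\delta\in(0,1]^J$ satisfies*
$$\mathbb P(Z_j>x)\le \frac{C}{(\delta_jx)^q}+\frac C{\delta_j}\,\mathbb E[\Theta;\Theta>cx],\qquad x>0.$$
*If $p\ge1$ and $\mathbb E\Theta^{p+1}<\infty$, the variables $(\delta_jZ_j)^p$ are uniformly integrable over all such $\delta$.*

The order $p+1$ is optimal. Already in an M/G/1 queue, $\mathbb EZ^p=\infty$ if the service time has infinite $(p+1)$th moment.

### 2.4 Priority networks and $\mathcal P$-matrices

Here $K=J$, $A_k=\{k\}$ and $\gamma_k=\delta_k$. A *fluid solution* is a pair $(z,\beta)$ with the following properties, at the limiting rates $\mu$:

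- $\beta$ is nondecreasing and $\beta(0)=0$;
- $z=z(0)+(I-P')(\lambda\iota-\mu\beta)\ge0$;
- each $\iota-\sum_{l\succeq i}\beta_l$ is nondecreasing and increases only when $\sum_{l\succeq i}z_l=0$.

We assume two conditions.

**(P1)** $\lim R_{A_0A_0}$ is invertible and $G_1$ is a $\mathcal P$-matrix.

**(P2)** For some $T_0>0$, every fluid solution on $[0,T_0]$ with $|z_{A_0}(0)|\le1$ has $z_{A_0}(T_0)=0$.

Condition (P2) is a deterministic collapse condition of the kind used in [3]. It takes the place of the stationary moment assumption of [6]. It holds, for example, for first-buffer-first-served re-entrant lines. Indeed, by induction along the line, after a bounded time each class has outflow rate equal to the arrival rate, and is empty if it lies in $A_0$.

**Theorem 4.** *Assume (P1) and (P2), and let $\Phi_1$ be the one-dimensional reflection map.*

*(a) Suppose that (I1) holds, $(\gamma_kZ_k(0))_k\Rightarrow\xi\in\mathbb R_+^J$, and $\gamma_{k-1}Z_k(0)\to\infty$ in probability for $k\ge2$. Then $(\hat Z^k_k)_k\Rightarrow(\Phi_1(\xi_k,X^k_k))_k$.*

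*(b) For stationary networks, all conclusions of Theorem 2(b) hold. In particular $(\gamma_kZ_k(0))_k$ converges to independent exponentials with means (3).*

**Theorem 5.** *Let $R$ be any $\mathcal P$-matrix and $\Gamma$ any positive definite matrix. Let $Z$ be an SRBM with these data and drift $-R(\gamma_1,\dots,\gamma_J)'$. For large $n$ it has a stationary law, and every stationary law satisfies $\mathbb P(\gamma_kZ_k>x)\le Ce^{-cx}$. Both parts of Theorem 4 hold, with (I1) omitted, and all stationary moments converge.*

## 3. A pathwise draining estimate

Say that a set $S$ of classes *drains at rate $m$* if, on every sample path and for all $s,t\ge0$,
$$|Z_S(s+t)|\le C\|V^{[s]}\|_t+C|Z_S(s)|\,\mathbf 1\{mt<C|Z_S(s)|\}.\tag{D}$$
The queues outside $S$ do not appear in this bound. Since (2) is invariant under time shifts, it suffices to prove (D) for $s=0$.

**Lemma 1.** *For a GJN there is $\varepsilon\in(0,1)$ with the following property. If $m=\min_{j\in S}\delta_j$ and $0\le\delta_j\le\varepsilon m$ for $j\notin S$, then $S$ drains at rate $m$. The constants depend only on $P$.*

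*Proof.* For small $\varepsilon$, all entries of $d=\delta_S+R_{SS}^{-1}R_{SS^c}\delta_{S^c}$ are at least $m/2$. The process $Z_S$ solves $\mathrm{SP}(R_{SS})$ with input $V_S-R_{SS}d\iota+R_{SS^c}Y_{S^c}$, whose last term is nonincreasing. By (F2) and (F1),
$$|Z_S(t)|\le|f(t)|+C\|V\|_t,\qquad f=\Phi_{R_{SS}}(Z_S(0),-R_{SS}d\iota).$$
The regulator $g$ of $f$ satisfies $0\le\dot g\le d$, by comparison with the solution started at $0$. Put $\ell=\mathbf 1'R_{SS}^{-1}f\ge|f|$. Almost everywhere on $\{f\neq0\}$,
$$\dot\ell=-\sum_i(d_i-\dot g_i)\le-m/2.$$
Hence $|f(t)|\le(C|Z_S(0)|-mt/2)^+$. ∎

In particular, in a GJN the set $S_k$ drains at rate $\gamma_k$ for large $n$. For general $\mathcal P$-matrices, (F1) and (F2) are unavailable, and the next lemma replaces them.

**Lemma 2.** *Let $G$ be a $\mathcal P$-matrix. There are $c,C,\varepsilon>0$ with the following property. If $|\tilde G-G|\le\varepsilon$, $d_1>0$, and $|d_i|\le\varepsilon d_1$ for $i>1$, then every solution of $\mathrm{SP}(\tilde G)$ with input $v-\tilde Gd\iota$ satisfies*
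$$z_1(t)\le(z_1(0)-cd_1t)^++C\|v\|_t.$$

*Proof.* Write $G[F]$ for the principal minor on $F$, with $G[\emptyset]=1$, and put
$$c_0=\min_{F\not\ni1}G[F\cup\{1\}]/G[F]>0.$$

First let $\tilde G=G$ and $d=e_1$, and suppose that $y_1(1)=0$. We claim that
$$z_1(1)-z_1(0)\le-c_0/2+C\|v\|_1.\tag{4}$$
By (F3), it suffices to show that the left side is at most $-c_0/2$ when $\|v\|_1$ is small.

Suppose not, and take counterexamples with $\|v^n\|_1\to0$. By (F3), along a subsequence $y^n$ converges uniformly to a Lipschitz $y$ with $y_1=0$. We may also assume that $z^n(0)\to a$, where $a$ may have infinite entries. Then $z^n-z^n(0)\to\zeta=G(y-e_1\iota)$. We have $a+\zeta\ge0$, and $y_i$ is locally constant wherever $a_i+\zeta_i>0$.

At an interior point of differentiability, let $F=\{i:\dot y_i>0\}$, so that $1\notin F$. For $i\in F$ the function $a_i+\zeta_i$ is at its minimum $0$. Thus $\dot\zeta_F=0$, which means $G_{FF}\dot y_F=G_{F1}$. Therefore
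$$\dot\zeta_1=-G_{11}+G_{1F}G_{FF}^{-1}G_{F1}=-\frac{G[F\cup\{1\}]}{G[F]}\le-c_0.$$
So $\zeta_1(1)\le-c_0$, a contradiction. This proves (4).

In general, regard $(\tilde G-G)(y-d\iota)-G(d-d_1e_1)\iota$ as part of $v$. By (F3), its oscillation on $[s,t]$ is at most $C\varepsilon(d_1(t-s)+\|v\|_t)$. Rescale time by $t-s$ and space by $d_1(t-s)$ in (4). For small $\varepsilon$ this gives
$$z_1(t)-z_1(s)\le-\tfrac14c_0d_1(t-s)+C\|v\|_t\quad\text{whenever }y_1(s)=y_1(t).$$
Take the smallest such $s$. If $s=0$ we are done. Otherwise $z_1$ has a zero in every interval $(s-h,s]$, and (F3) gives $z_1(s)\le C\|v\|_t$. ∎

**Lemma 3.** *Under (P1) and (P2), for large $n$ the set $S_k$ drains at rate $\gamma_k$ for $0\le k\le J$, where $\gamma_0=1$.*

*Proof.* Let $k=0$. We start with a standard fluid-limit argument. We claim that there is $\varepsilon\in(0,1)$ such that, for large $n$ and all $s\ge0$, $x>0$,
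$$|Z_{A_0}(s)|\le2x\ \text{ and }\ \|V^{[s]}\|_{2T_0x}\le\varepsilon x\quad\Longrightarrow\quad|Z_{A_0}(s+2T_0x)|\le x.\tag{5}$$
Otherwise take counterexamples with $n\to\infty$ and $\varepsilon\to0$, shift them by $s$, and divide time and space by $2x$. The allocations $B$ are Lipschitz, so they converge along a subsequence, as do the initial queues in $[0,\infty]$. Replace infinite initial values by constants large enough that those queues stay positive on $[0,T_0]$. The limit is a fluid solution with $|z_{A_0}(0)|\le1$ and $|z_{A_0}(T_0)|\ge1/2$, contrary to (P2).

Fix $t$, put $a=|Z_{A_0}(0)|$, and take any $x_*>2\|V\|_t/\varepsilon$. Set
$$x_i=\max(2^{-i}a,x_*),\qquad s_i=2T_0(x_1+\dots+x_i).$$
By (5) and induction, $|Z_{A_0}(s_i)|\le x_i$ as long as $s_i\le t$. Choose $i$ with $s_i\le t<s_{i+1}$. Since $Z-V$ is Lipschitz, $|Z_{A_0}(t)|\le Cx_i$. If $t\ge2T_0a$, then $x_i\le2x_*$, because otherwise $s_{i+1}<2T_0a$. This proves (D) for $A_0$.

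Now assume the result for $L=S_{k-1}$. Put $a=|Z_{S_k}(0)|$ and $s_0=Ca/\gamma_{k-1}\le Ca/\gamma_k$. Then
$$|Z_L(u)|\le C\|V\|_u+Ca\,\mathbf 1\{u<s_0\}.$$
By (1), $Z_{U_k}$ solves a Skorokhod problem with $d=\delta_{U_k}$ and $v=\Lambda V-Q(Z_L-Z_L(0))$. Its matrix converges to the $\mathcal P$-matrix $G_k$. Lemma 2, applied from time $0$, gives $Z_k(u)\le C(a+\|V\|_u)$. Applied again from time $s_0$, it gives
$$Z_k(t)\le\big(Ca-c\gamma_k(t-s_0)\big)^++C\|V\|_t,\qquad t\ge s_0.$$
Together these bounds prove (D) for $S_k$. ∎

We also need two estimates on service effort. Use (D) for $A_0$, then (1) with $L=A_0$, then (F3), to bound the increments of $Z$. The first equality in (2) then yields
$$|\mu B^{[s]}(t)-\lambda t|\le C\big(\|V^{[s]}\|_t+|Z_{A_0}(s)|+\gamma_1t\big).\tag{6}$$
Hence, for large $n$ and every class $i$,
$$B_i^{[s]}(t)\ge t/C-C\big(\|V^{[s]}\|_t+|Z_{A_0}(s)|\big).\tag{7}$$
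For a GJN, (7) holds for every $\delta\in(0,1]^J$, because (F1) and (F2) give $Y_i^{[s]}(t)\le\delta_it+C\|V^{[s]}\|_t$.

## 4. Tail bounds and proof of Theorem 3

**Proposition 4.** *Suppose that (7) holds and that $S\supseteq A_0$ drains at rate $m\le1$. For each $q\ge1$ and all $t\ge0$, $x>0$,*
$$\mathbb P\big(|Z_S(t)|\vee\varrho(t)>x\big)\le\mathbb P\big(|Z_S(0)|\vee\varrho(0)>cx\big)+\frac C{(mx)^q}+\frac Cm\,\mathbb E[\Theta;\Theta>cx].$$
*For a stationary network the first term on the right may be omitted.*

*Proof.* **The good event.** Let $\nu$ be the largest arrival or service rate. For $y\ge1$ put $l=\lceil\nu t+y\rceil+2$. In each interarrival, service and routing sequence, consider the first $l$ terms not yet drawn at time $s$. These terms have their original i.i.d. law. Let $\mathcal G(s,t,y)$ be the event that all their centred partial sums have norm at most $y$.

For centred i.i.d. $\chi_i$ of finite variance, the Fuk–Nagaev inequality [8] and Etemadi's maximal inequality give
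$$\mathbb P\Big(\max_{i\le l}|\chi_1+\dots+\chi_i|>y\Big)\le C_q\,l\,\mathbb P(|\chi_1|>c_qy)+C_q\Big(\frac{l\operatorname{Var}\chi_1}{y^2}\Big)^q.$$
Consequently
$$\mathbb P(\mathcal G(s,t,y)^c)\le Cl\,\mathbb P(\Theta>cy)+C(l/y^2)^q.\tag{8}$$

Consider an arrival or service clock with rate $\nu_0$ and residual time $r$ at time $s$. Let $\sigma_i$ be its running time until its $i$th ring. On $\mathcal G(s,t,y)$,
$$i-1-y\le\nu_0\sigma_i\le i+y+\nu_0r\qquad(1\le i\le l).$$
So the clock rings fewer than $l$ times in running time $t$. Its count at running time $u\le t$ is within $1+y+\nu_0r$ of $\nu_0u$. Thus there is $C_1\ge1$ such that, on $\mathcal G(s,t,y)$,
$$\|V^{[s]}\|_t\le C_1(y+\varrho(s)),$$
and every interarrival or service time drawn during $(s,s+t]$ is at most $C_1y$.

**Halving.** Let $C_0\ge1$ serve as the constant in (D) and (7). With $C_2$ large, define
$$\theta=\frac1{6C_0C_1},\quad N(t)=|Z_S(t)|\vee\frac{\varrho(t)}\theta,\quad t_x=\frac{C_2x}m,\quad \mathcal G_x(s)=\mathcal G\Big(s,t_x,\frac{\theta x}{C_1}\Big).$$
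We may assume $x\ge C_1/\theta$, since the proposition is trivial for bounded $x$. On $\mathcal G_x(s)\cap\{N(s)\le2x\}$, we have $\|V^{[s]}\|_{t_x}\le x/(2C_0)$, and all newly drawn times are at most $\theta x$. This yields two statements on $\mathcal G_x(s)$.

(i) *If $N(s)\le2x$, then $N(s+t_x)\le x$.* Indeed, (D) gives $|Z_S(s+t_x)|\le x/2$ once $C_2\ge2C_0$. By (7), each clock has run for at least $(C_2/C_0-\tfrac12-2C_0)x$. For large $C_2$ this exceeds $2\theta x\ge\varrho(s)$. So every clock has been reset, and $\varrho(s+t_x)\le\theta x$.

(ii) *If $N(s)\le x/(2C_0)$, then $N\le x$ throughout $[s,s+t_x]$.* This follows from (D) and the bound on the new times.

**Iteration.** Let $e(x)=\mathbb P(\mathcal G_x(0)^c)$. In stationarity, (i) gives $\mathbb P(N>x)\le\mathbb P(N>2x)+e(x)$. Hence $\mathbb P(N>x)\le\sum_{i\ge0}e(2^ix)$.

For a general initial state, set $s_0=t$ and $s_{i+1}=s_i-t_{2^ix}$. Let $j$ be the last index with $s_j\ge0$, and consider the event
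$$\{N(0)\le x/(2C_0)\}\cap\mathcal G_{2^jx}(0)\cap\bigcap_{i<j}\mathcal G_{2^ix}(s_{i+1}).$$
On it, (ii) gives $N(s_j)\le2^jx$, and repeated use of (i) gives $N(t)\le x$.

In both cases it remains to sum $e(2^ix)$. In (8) for $\mathcal G_x$ we have $l\le Cx/m$, so
$$\sum_{i\ge0}e(2^ix)\le\frac Cm\sum_{i\ge0}2^ix\,\mathbb P(\Theta>c2^ix)+\frac C{(mx)^q}\le\frac Cm\,\mathbb E[\Theta;\Theta>cx]+\frac C{(mx)^q}.\qquad∎$$

*Proof of Theorem 3.* Take $\varepsilon$ from Lemma 1. One of the $J$ intervals $[\varepsilon^{i+1}\delta_j,\varepsilon^i\delta_j)$, $0\le i<J$, contains no coordinate of $\delta$. For this $i$, the set $S=\{l:\delta_l\ge\varepsilon^i\delta_j\}$ contains $j$ and satisfies Lemma 1 with $m\ge\varepsilon^J\delta_j$. Proposition 4 gives the tail bound.

For $q>p\ge1$, Fubini's theorem and $\delta_j\le1$ give
$$\int_a^\infty x^{p-1}\mathbb P(\delta_jZ_j>x)\,dx\le Ca^{p-q}+C\,\mathbb E[\Theta^{p+1};\Theta>ca].\tag{9}$$
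The right side does not depend on $\delta$ and tends to zero as $a\to\infty$. ∎

We record two consequences, valid for GJNs and for priority networks satisfying (P1) and (P2). Under (I1), Proposition 4 with $S=A_0$ and $m=1$ gives
$$\sup_t\mathbb P\big(\gamma_1(|Z_{A_0}(t)|+\varrho(t))>\varepsilon\big)\to0\quad\text{for every }\varepsilon>0.\tag{10}$$
Under (I1) and (I2), taking $S=S_k$ and using $\mathbb E[\Theta;\Theta>y]\le\mathbb E\Theta^2/y$ gives
$$\lim_{a\to\infty}\limsup_n\,\sup_t\mathbb P\big(\gamma_k|Z_{S_k}(t)|>a\big)=0.\tag{11}$$
For stationary networks, (10) and (11) hold with no further assumption. Hence so do (I1) and (I2).

## 5. Independence of the noise in arbitrary time windows

**Proposition 5.** *Assume (I1), for GJNs or under (P1) and (P2). For arbitrary deterministic $\tau_k=\tau_k^n\ge0$, put $V^k=\gamma_kV^{[\tau_k]}(\cdot/\gamma_k^2)$. If $\zeta^n$ is a function of the initial state and $\zeta^n\Rightarrow\zeta$, then*
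$$(\zeta^n,V^1,\dots,V^K)\Rightarrow(\zeta,W^1,\dots,W^K),$$
*with independent entries on the right.*

*Proof.* First let $\gamma\to0$, and take deterministic initial states with $\gamma(|Z_{A_0}(0)|+\varrho(0))\to0$. The centred and scaled renewal and routing processes converge jointly by Donsker's theorem. Since $B_i(t)\le t$, the variable $\gamma\|V\|_{T/\gamma^2}$ is tight. By (6), $\gamma^2\mu B(\cdot/\gamma^2)\to\lambda\iota$ locally uniformly in probability, whatever the remaining initial queue lengths. The random time-change theorem then gives
$$\gamma V(\cdot/\gamma^2)\Rightarrow W^1.\tag{12}$$
This holds for every such sequence of initial states. So the Markov property and (10) show that each $V^k$ converges to a Brownian motion. It remains to identify the joint finite-dimensional laws.

Let $f_k$ be left-continuous vector-valued step functions vanishing outside some $(0,T]$, and put
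$$f^n(u)=\sum_k\gamma_kf_k\big(\gamma_k^2(u-\tau_k)\big).$$
Then $\sum_k\int f_k\cdot dV^k=\int f^n\cdot dV$. The set $\{f^n\ne0\}$ is a union of a bounded number of disjoint intervals $(s,s+t]$, on each of which $f^n$ equals a constant vector $a$. Let $\gamma$ be the largest $\gamma_k$ contributing on such an interval. Then $|a|\le C\gamma$ and $t\le C/\gamma^2$.

Let $(\mathcal F_s)$ be the filtration of the network. By (12), (10) and the Markov property,
$$\mathbb E\big[e^{\mathrm i a\cdot V^{[s]}(t)}\mid\mathcal F_s\big]-e^{-t\,a'\Gamma a/2}\to0\quad\text{in }L^1.$$
Conditioning successively, starting with the last interval, gives
$$\mathbb E\big[e^{\mathrm i\int f^n\cdot dV}\mid\mathcal F_0\big]-\exp\Big(-\frac12\int (f^n)'\Gamma f^n\,du\Big)\to0\quad\text{in }L^1.$$
The diagonal terms of the last integral equal $\int f_k'\Gamma f_k$. The cross term for $k<l$ is $O(\gamma_l/\gamma_k)$ and so tends to zero. This is the required limit of the conditional characteristic functions. ∎

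## 6. Proof of Theorem 1

**Lemma 6.** *Let $R=I-P'$ be Jackson, with $L,U,Q,\Lambda,G$ as in (1). Let $z^n=\Phi_R(a^n,v^n-Rd^n\iota)$ with $a^n,d^n\in\mathbb R_+^J$. Suppose that $v^n\to v$ locally uniformly, with $v$ continuous, and that*
$$m_n:=\min_{j\in L}d_j^n\to\infty,\qquad d_U^n\to b\in\mathbb R_+^U,\qquad \Lambda a^n\to\eta\in[0,\infty]^U.$$
*Then $z^n_U\to\Phi_G(\eta,\Lambda v-Gb\iota)$ locally uniformly on $(0,\infty)$. If also $a_U^n\to\eta$, the convergence holds on $[0,\infty)$.*

*Proof.* If $L=\emptyset$, this is the continuity of $\Phi_R$. Otherwise work on $[0,T]$. By (F1), whose constant does not depend on $n$, we may assume that $v^n=v$ and that $v$ is $C_3$-Lipschitz. Constants in this proof may depend on $C_3$. We drop $n$ from $z$ and $y$.

Compare $z$ with the solution started at $0$ with input $-Rd^n\iota-C_3\mathbf 1\iota$. That solution has regulator $(d^n+C_3R^{-1}\mathbf 1)\iota$. By (F2), $y$ is Lipschitz, and $u=d^n-\dot y$ satisfies $-C\le u_j\le d_j^n$ for all $j$. In particular $u_U$ is bounded.

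We have $\dot z=\dot v-u+P'u$. So at almost every time, each $j\in L$ satisfies one of two alternatives:

- $z_j>0$, and then $u_j\ge m_n$;
- $z_j=\dot z_j=0$, and then $u_j\ge P_{ij}u_i-C$ for every $i$.

Put $\phi=Qz_L$, where $Q=(P_{LU})'\sum_{r\ge0}(P_{LL}')^r$. If $\phi_i>0$, there is a routing path $j_0\to\dots\to j_r\to i$ through distinct stations of $L$ with $z_{j_0}>0$. Applying the alternatives along the path gives $u_{j_r}\ge cm_n-C$. Moreover,
$$\dot\phi=Q\dot v_L-QR_{LU}u_U-(P_{LU})'u_L.$$
Hence $\dot\phi_i\le-\kappa_n$ almost everywhere on $\{\phi_i>0\}$, for some $\kappa_n\to\infty$. Thus
$$0\le\phi_i(t)\le(\phi_i(0)-\kappa_nt)^+.$$
By (1) and the boundedness of $u_U$, we have $|z_U(t)-\Lambda a^n+\phi(t)|\le Ct$. Therefore, for $i\in U$,
$$\min\{(\Lambda a^n)_i,\ a_i^n+\kappa_nt\}-Ct\le z_i(t)\le(\Lambda a^n)_i+Ct.\tag{13}$$

Let $\varepsilon_n=\kappa_n^{-1/2}$ and $F=\{i\in U:\eta_i<\infty\}$. For $i\in U\setminus F$, (13) shows that $z_i\to\infty$ uniformly on $[\varepsilon_n,T]$, so $y_i$ is eventually constant there. For $i\in F$, we have $z_i(\varepsilon_n)\to\eta_i$, and eventually $\phi_i=0$ on $[\varepsilon_n,T]$.

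By (1), from time $\varepsilon_n$ on, $z_F$ therefore solves $\mathrm{SP}(G_{FF})$ driven by the increments of $(\Lambda v-Gd_U^n\iota)_F$. Now (F1) proves the first assertion. For the second, use (13) on $[0,\varepsilon_n]$. ∎

To prove Theorem 1, take all $\tau_k=0$ and $\zeta^n=(\gamma_k\Lambda_kZ(0))_k$ in Proposition 5. This vector determines $Z(0)$, since $\Lambda_1=I$. By (2),
$$\hat Z^k=\Phi_R\big(\gamma_kZ(0),\,V^k-R(\delta/\gamma_k)\iota\big).$$
Use Skorokhod's representation theorem, and apply Lemma 6 with $L=S_{k-1}$ for each $k$. ∎

## 7. Proof of Theorem 2

Fix $k$, and write $A=A_k$, $H=U_k\setminus A$, $G=G_k$, $X=X^k$ and $b=b^k$. Then $b_A>0$ and $b_H=0$.

**Lemma 7.** *The process $\Phi_{G_{AA}}(\cdot,X_A)$ has a stationary version $\bar Z^k$, unique in law. For each $a\in\mathbb R_+^A$, the two processes*
$$\Phi_G(0,X)_A(M+\cdot)\le\Phi_{G_{AA}}(a,X_A)(M+\cdot)$$
*converge in law to $\bar Z^k$ as $M\to\infty$. Their difference tends to zero locally uniformly in probability.*

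*Proof.* The inequality is (F2), with upper initial state $(a,\infty)$.

For the lower process we use Loynes' construction. Extend $X$ to a two-sided Brownian motion. By (F2), the solution of $\mathrm{SP}(G)$ started from $0$ at time $-M$ increases with $M$. By the continuity of $\Phi_G$, it converges locally uniformly to a stationary solution $\tilde Z$ with values in $[0,\infty]^{U_k}$. Theorem 1 and (11), applied to initially empty networks, show that $\Phi_G(0,X)_A(M)$ is tight in $M$. So $\tilde Z_A$ is finite.

The regulator $\tilde Y$ has stationary increments. By (F1) and (F2), $\tilde Y_i(t)\le b_it+C\|W^k\|_t$. For $i\in H$ it follows that $t\,\mathbb E\tilde Y_i(1)=O(\sqrt t)$, so $\tilde Y_H=0$. Thus $\bar Z^k:=\tilde Z_A$ is a stationary solution of $\mathrm{SP}(G_{AA})$, and the lower process converges to it in law.

For the upper process we use an argument of Kella and Ramasubramanian [12]. Let $(z,y)$ and $(z^0,y^0)$ solve $\mathrm{SP}(G_{AA})$ with input $X_A$, starting from $a$ and $0$. Then
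$$0\le z-z^0=a-G_{AA}(y^0-y).$$
The function $y^0-y$ is nondecreasing and bounded by $G_{AA}^{-1}a$, so $z-z^0$ has a limit. Almost surely,
$$y(t)\ge-G_{AA}^{-1}(a+X_A(t))=b_At+o(t).$$
So each $z_i$ vanishes at arbitrarily large times, and the limit of $z-z^0$ is zero. Hence all solutions with input $X_A$ merge asymptotically. This gives uniqueness and the convergence of the upper process.

Finally, any joint limit of the two processes is ordered and has equal marginal laws. Its two components therefore coincide. ∎

*Proof of (a).* If $t_k<\infty$, put $\tau_k=0$. If $t_k=\infty$, fix $M>0$, put $\tau_k=(t_k^n-M)/\gamma_k^2$, and write
$$z^n:=\hat Z^k(t_k^n-M+\cdot)=\Phi_R(z^n(0),w^n),\qquad w^n=V^k-R(\delta/\gamma_k)\iota.$$

Fix $\varepsilon>0$. By (11), there are deterministic vectors $a^n$ with $\mathbb P(z^n(0)\le a^n)\ge1-\varepsilon$ for large $n$. We can choose $a^n$ so that its entries on $S_k$ are independent of $n$ and $M$, and its other entries tend to infinity. On this event, (F2) gives
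$$\Phi_R(0,w^n)\le z^n\le\Phi_R(a^n,w^n).$$
By Lemma 6, the $A_k$-coordinates of the two bounds converge jointly, on $[M,\infty)$, to a pair as in Lemma 7. Since $\varepsilon$ is arbitrary, for all $T,\varepsilon'>0$,
$$\lim_{M\to\infty}\limsup_n\,\mathbb P\Big(\sup_{M\le t\le M+T}\big|z^n_{A_k}(t)-\Phi_R(0,w^n)_{A_k}(t)\big|>\varepsilon'\Big)=0.\tag{14}$$

Replace $z^n$ by $\Phi_R(0,w^n)$ in every block with $t_k=\infty$. Proposition 5 and Lemma 6 then give joint convergence of all blocks. A block with $t_k<\infty$ has limit $Z^{*k}_{A_k}(t_k+\cdot)$. A replaced block has limit $\Phi_{G_k}(0,X^k)_{A_k}(M+\cdot)$, which depends only on $W^k$. Let $M\to\infty$. Lemma 7, (14) and the converging-together theorem [1, Thm 3.2] prove the first assertion.

For uniformity, let $F_n(t)$ and $F(t)$ denote the prelimit and limit laws. We have shown that $F_n(t^n)\to F(t)$ whenever $t^n\in[0,\infty)^K$ converges to $t\in[0,\infty]^K$. The same holds along subsequences. Choose increasing indices $l_n$ such that $F_{l_n}(t^n)$ is within $1/n$ of $F(t^n)$. This shows that $F(t^n)\to F(t)$ as well. Compactness of $[0,\infty]^K$ now gives uniform convergence. ∎

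*Proof of (b).* Stationary networks satisfy (I1) and (I2), by Section 4. Every subsequence has a further subsequence satisfying the hypothesis of Theorem 1. Apply (a) with $t_k^n=\gamma_k^2s_n$, where $s_n=\gamma_K^{-3}$. Every $t_k^n$ tends to infinity. All blocks are shifted by the same real time $s_n$, which leaves their joint law unchanged. This proves weak convergence. Convergence of moments follows from the uniform integrability in Theorem 3. ∎

## 8. Proofs of Theorems 4 and 5

*Proof of Theorem 4.* In (a), take $\tau_k=0$. In (b), fix $M>0$ and take $\tau_k=s_n-M/\gamma_k^2$, where $s_n=\gamma_J^{-3}$. Fix $k$ and $T$, and put
$$L=S_{k-1},\qquad z=\gamma_kZ(\tau_k+\cdot/\gamma_k^2),\qquad y=\gamma_kY^{[\tau_k]}(\cdot/\gamma_k^2).$$

**The queues in $L$ vanish.** By (10) and (11), $z_L(0)\to0$ in probability. By Lemma 3, $z_L$ satisfies (D) with noise $V^k$ and rate $\gamma_{k-1}/\gamma_k\to\infty$. In particular $\|z_L\|_T$ is tight. Fix $h>0$ and apply (D) on each interval $[(t-h)^+,t]$. With probability tending to one,
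$$\|z_L\|_T\le C|z_L(0)|+C\sup_{s\le T}\|(V^k)^{[s]}\|_h.$$
Since $V^k$ has a continuous limit and $h$ is arbitrary, $\|z_L\|_T\to0$ in probability.

**For $j>k$, $y_j(T)\to0$ in probability.** In (a), (1) and (F3) show that the oscillation of $z_j$ on $[0,T]$ is tight, while $z_j(0)\to\infty$. So $y_j(T)=0$ with probability tending to one.

In (b), fix $n$. The law of large numbers gives $V(t)/t\to0$, and stationarity gives $(Z(t)-Z(0))/t\to0$ in probability. By (2), the bounded variable $Y(t)/t$ tends to $\delta$. Since $Y$ has stationary increments, $\mathbb EY(t)=\delta t$. Hence $\mathbb Ey_j(T)=T\gamma_j/\gamma_k\to0$.

**Conclusion.** Row $k$ of (1) and the Lipschitz property of $\Phi_1$ now give
$$\big\|z_k-\Phi_1(z_k(0),w^k)\big\|_T\to0\ \text{ in probability},\qquad w^k=(\Lambda_kV^k)_k-(G_k)_{kk}\iota.$$
Part (a) follows from Proposition 5.

For (b), note that $\Phi_1(a,w)$ and $\Phi_1(0,w)$ agree from any time at which $w\le-a$. The variable $z_k(0)$ is tight uniformly in $M$, and $(G_k)_{kk}>0$. So on $[M,\infty)$ we may replace $z_k(0)$ by $0$, with an error probability that vanishes as $n\to\infty$ and then $M\to\infty$.

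By Proposition 5, the replaced processes converge jointly to the independent processes $\Phi_1(0,X_k^k)(M+\cdot)$. As $M\to\infty$, these converge to stationary one-dimensional reflected Brownian motions. Scaled time $M$ corresponds to real time $s_n$ for every $k$, so stationarity gives the weak convergence in (b). Lemma 3 and Proposition 4 give (9) for $\gamma_kZ_k$, and hence convergence of moments. ∎

*Proof of Theorem 5.* The SRBM exists, is unique in law and has the Feller property [16]. It satisfies $Z=Z(0)+V+R(Y-\delta\iota)$, where $V$ is a Brownian motion and $\delta_k=\gamma_k$. Take $A_0=\emptyset$. The induction step of Lemma 3 is pathwise, so $\{1,\dots,k\}$ drains at rate $\gamma_k$ for large $n$.

In the proof of Proposition 4, take $N=|Z_S|$ and
$$\mathcal G_x(s)=\{\|V^{[s]}\|_{t_x}\le x/(2C_0)\}.$$
Statements (i) and (ii) follow from (D), and now $e(x)\le Ce^{-cmx}$. Iteration gives $\mathbb P(\gamma_kZ_k(t)>x)\le Ce^{-cx}$ for all $t$, both in stationarity and when $Z(0)=0$. The bound from $Z(0)=0$ and the Feller property yield a stationary law, by the Krylov–Bogolyubov theorem [7, Ch. 4, §9].

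The covariance computation in Proposition 5 applies directly to the Brownian motion $V$. In stationarity, taking expectations gives $\mathbb EY(t)=\delta t$. The proof of Theorem 4 therefore applies, and the exponential bound gives convergence of all moments. ∎

**Remark.** For $\gamma_i=r^i$, the moment condition of [11] also requires
$$\mathbb E\int_0^1(\gamma_kZ_k)^J\,dY_i=o(r^{i-1})$$
in stationarity. This holds too. By Theorem 5 and (F3), $\gamma_k\|Z_k\|_1$ has uniformly exponential tails and $\mathbb EY_i(1)^2$ is bounded. Split the expectation according to whether $\gamma_k\|Z_k\|_1\le(\log r)^2$. Using $\mathbb EY_i(1)=r^i$ on the first part and Cauchy–Schwarz on the second gives the bound $O(r^i|\log r|^{2J})$.

## References

1. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
2. A. Budhiraja, C. Lee, Stationary distribution convergence for generalized Jackson networks in heavy traffic, *Math. Oper. Res.* 34 (2009), 45–56.
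3. C. Cao, J. G. Dai, X. Zhang, State space collapse for multi-class queueing networks under SBP service policies, *Queueing Systems* 102 (2022), 87–122.
4. Z.-Q. Chen, J. G. Dai, J. Guang, Functional limits of generalized Jackson networks in multi-scale heavy traffic, arXiv:2508.17015.
5. J. G. Dai, P. Glynn, Y. Xu, Asymptotic product-form steady state for generalized Jackson networks in multiscale heavy traffic, *Oper. Res.*, doi:10.1287/opre.2023.0184; arXiv:2304.01499.
6. J. G. Dai, D. Huo, Asymptotic product-form steady-state for multiclass queueing networks with SBP service policies in multi-scale heavy traffic, arXiv:2403.04090.
7. S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
8. D. Kh. Fuk, S. V. Nagaev, Probability inequalities for sums of independent random variables, *Theory Probab. Appl.* 16 (1971), 643–660.
9. D. Gamarnik, A. Zeevi, Validity of heavy traffic steady-state approximations in generalized Jackson networks, *Ann. Appl. Probab.* 16 (2006), 56–90.
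10. J. Guang, X. Chen, J. G. Dai, Uniform moment bounds for generalized Jackson networks in multiscale heavy traffic, *Math. Oper. Res.*, doi:10.1287/moor.2024.0408; arXiv:2401.14647.
11. J. Guang, X. Chen, J. G. Dai, P. W. Glynn, Asymptotic product-form steady-state distribution for semimartingale reflecting Brownian motion in multi-scaling regime, arXiv:2503.19710.
12. O. Kella, S. Ramasubramanian, Asymptotic irrelevance of initial conditions for Skorohod reflection mapping on the nonnegative orthant, *Math. Oper. Res.* 37 (2012), 301–312.
13. O. Kella, W. Whitt, Stability and structural properties of stochastic storage networks, *J. Appl. Probab.* 33 (1996), 1169–1180.
14. A. Puhalskii, On tightness and exponential tightness in generalised Jackson networks, arXiv:2511.00873.
15. M. I. Reiman, Open queueing networks in heavy traffic, *Math. Oper. Res.* 9 (1984), 441–458.
16. L. M. Taylor, R. J. Williams, Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant, *Probab. Theory Related Fields* 96 (1993), 283–317.
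17. W. Whitt, *Stochastic-Process Limits*, Springer, 2002.
18. R. J. Williams, An invariance principle for semimartingale reflecting Brownian motions in an orthant, *Queueing Systems* 30 (1998), 5–25.
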